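\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Con}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{notation}[Thm]{Notation}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Xs}{X_{\mathrm{sing}}}

\title[Isolated singularities and large pseudo-index]
{Fano varieties with isolated singularities and large pseudo-index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an $n$-dimensional Fano variety $X$ whose singularities are isolated
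and log terminal. We give a short proof, without stacks, that $\rho_X=1$ when
all rational curves on $X$ have anticanonical degree greater than
$\frac n2+1$. This contains a theorem of J.-C.~Chen on isolated quotient
singularities.
\end{abstract}
\maketitle

\section{Introduction}

The ground field is $\CC$ unless we say otherwise. A Fano variety is a normal
projective variety $X$ such that $-K_X$ is $\QQ$-Cartier and ample. We write
$n$ for its dimension, $\rho_X$ for its Picard number, and
$$i_X=\min\{-K_X\cdot C \mid C\subset X \text{ a rational curve}\}$$
for its pseudo-index, which need not be an integer if $X$ is singular.
Extending a conjecture of Mukai \cite{mu88}, Bonavero, Casagrande, Debarre and
Druel \cite{bcdd03} predicted how these numbers are related.

\begin{Con}[Generalized Mukai Conjecture]
Every smooth Fano variety satisfies $\rho_X(i_X-1)\le n$, with equality only
for $(\PP^{i_X-1})^{\rho_X}$.
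\end{Con}

Wi\'sniewski \cite{wi90} showed that a smooth Fano variety with
$i_X>\frac n2+1$ has Picard number one. A proof of the whole conjecture has
recently been announced in \cite{oa26}.

Less is known for singular varieties. Chen and Tseng \cite{ct09} obtained
$i_X\le n+1$ for quotient singularities. Jovinelly, Lehmann and Riedl
\cite{jlr25} extended this to log canonical singularities, by lowering the
constant in the bend and break theorem of Miyaoka and Mori \cite{mm86} from
$2n$ to $n+1$. The singular analogue of Wi\'sniewski's theorem was studied by
Chen \cite{ch09}. His main theorem says that a Fano variety with isolated
quotient singularities has $\rho_X=1$ provided that
$$i_X>\max\Bigl\{\frac n2+1,\ \frac{2n}{3}\Bigr\}.$$

The purpose of this note is to give a simpler proof of Chen's theorem. The
argument has no use for the term $\frac{2n}{3}$, and it yields the following.

\begin{Thm}\label{main}
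Suppose that the singularities of an $n$-dimensional Fano variety $X$ are
isolated and log terminal, and that $i_X>\frac n2+1$. Then $\rho_X=1$.
\end{Thm}

Quotient singularities are log terminal \cite[Proposition 5.20]{km98}, so
Chen's theorem is a special case.

The obstacle in the singular case is that Mori's estimate for the deformations
of a curve is not available once the curve meets $\Xs$. Chen deals with such
curves by lifting them to twisted stable maps into a smooth stack. He relies on
the existence, proved with Tseng, of extremal curves with at most one twisted
point. He then follows the degenerations of a covering family of degree at most
$2n$, distinguishing cases by the number of twisted points and by the type of
an extremal contraction.

Our observation is that one never needs to estimate the deformations of a curve
that meets $\Xs$. Suppose that $\rho_X\ge2$. Take a covering family of rational
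curves of anticanonical degree at most $n+1$, and an extremal contraction which
does not contract its members. Let $W$ be a largest component of a fiber. Since
$\Xs$ is finite, $W$ contains a curve $C$, of some genus, which misses $\Xs$.
Breaking $C$ gives
$$i_X\le \dim W+1.$$
Infinitely many members of the covering family meet $C$, but only finitely many
can join $C$ to a singular point. Deforming one of the others gives
$$i_X\le n-\dim W+1.$$
The sum of the two inequalities contradicts the hypothesis. There are no stacks
and no cases.

Section~\ref{curves} states the classical results that we quote and proves the
version of bend and break that we need. Section~\ref{mainproof} establishes the
two inequalities.

\section*{Acknowledgements}
The idea of breaking a curve at many points at once, and the resulting bounds,
belong to Jovinelly, Lehmann and Riedl. Lemma~\ref{break} is a variant of their
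Bend-and-Shatter lemma \cite[Lemma 2.1]{jlr25}, and the cases of
Proposition~\ref{low} that we use are covered by
\cite[Theorems 1.1 and 1.2]{jlr25}. We prove both statements in full. In the
lemma, their spaces of stable maps are replaced by linear algebra in the
familiar space of quasi-maps. The deduction of the proposition follows
\cite{mo79,mm86,jlr25}. Lemma~\ref{finite} is a form of Mori's two-point bend
and break \cite{mo79}. For smooth varieties, the comparison of an unsplit
family with an extremal ray goes back to Wi\'sniewski \cite{wi90}; see also
\cite[Section 4]{ao05}.

\section{Rational curves}\label{curves}

Curves are irreducible, reduced and projective unless they serve as parameter
spaces. The first three subsections recall standard material.

\subsection{Spaces of morphisms}
The following estimate of Mori holds over any algebraically closed field; see
\cite{mo79}, \cite[Section II.1]{ko96} or \cite[Chapter 2]{de01}.

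\begin{Lem}\label{deform}
Let $X$ be a projective variety of dimension $n$, let $\Gamma$ be a smooth
curve of genus $g$, and let $q\in\Gamma$. If the image of $f:\Gamma\to X$
misses $\Xs$, then
$$\dim_{[f]}\Mor(\Gamma,X;\,q\mapsto f(q))\ \ge\ -K_X\cdot f_*\Gamma-ng.$$
\end{Lem}

\subsection{Extremal contractions}
Part (1) below comes from the cone and contraction theorem
\cite[Theorem 3.7]{km98}, and part (2) from Kawamata's bound
\cite[Theorem 1]{ka91}. We need (2) only to find a fiber of dimension at least
two.

\begin{Lem}\label{cone}
Let $X$ be a Fano variety with log terminal singularities.
\begin{enumerate}
\item The cone $\overline{NE}(X)$ is spanned by finitely many extremal rays.
For each of them there is a morphism $\phi:X\to Y$ to a projective variety
which contracts exactly the curves with class in that ray.
\item If all fibers of $\phi$ have dimension at most $w$, then $\phi$ contracts
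a rational curve $\ell$ with $-K_X\cdot\ell\le 2w$.
\end{enumerate}
\end{Lem}

\subsection{Families of rational curves}\label{families}
In any characteristic, a limit of rational curves is a cycle whose components
are rational \cite[II.2.2]{ko96}. In particular, on a projective variety the
union of all rational curves of degree at most a given number is closed
\cite[Lemma 3.7]{de01}.

\begin{Def}
A rational curve $\ell$ on an $n$-dimensional Fano variety $X$ is \emph{short}
if $-K_X\cdot\ell\le n+1$.
\end{Def}

Suppose that $2i_X>n+1$. A limit of short curves is then irreducible and
reduced, so short curves form a projective subset of the Chow variety. The
corresponding part $V$ of the normalized space of rational curves is finite
over this subset, hence projective. It carries a $\PP^1$-bundle $U\to V$ with a
morphism $U\to X$ which maps each fiber birationally onto the corresponding
short curve \cite[II.2.11--2.12]{ko96}. Curves in the same component of $V$ are
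numerically equivalent.

\subsection{Breaking a curve at many points}

\begin{Lem}\label{break}
Let $X\subset\PP^N$ be a projective variety over an algebraically closed field.
Let $q_1,\dots,q_k$, with $k\ge1$, be distinct points of a smooth curve
$\Gamma$ of genus $g$, and let $x_1,\dots,x_k\in X$. Suppose that the space of
morphisms $f:\Gamma\to X$ with $\deg f^*\mO(1)=e$ and $f(q_j)=x_j$ for all $j$
has dimension at least $k+g$. Then some $x_j$ lies on a rational curve in $X$
of degree at most $e/k$.
\end{Lem}

\begin{proof}
Since $\dim\Pic^e(\Gamma)=g$, there is a line bundle $L$ such that those $f$
with $f^*\mO(1)\cong L$ form a family of dimension at least $k$. Let $P$ be the
projective space of nonzero tuples $s\in H^0(\Gamma,L)^{N+1}$, up to a scalar,
such that each vector $s(q_j)$ lies on the line representing $x_j$. Our
morphisms correspond to the tuples in $P$ which vanish nowhere and satisfy the
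equations of $X$. Let $B$ be an irreducible component of this locally closed
set with $\dim B\ge k$.

On $P$, the condition $s(q_j)=0$ is a \emph{single} linear equation. Hence the
closure $\overline B$ contains a tuple $s^0$ which vanishes at all $k$ points
$q_j$.

Choose a smooth affine pointed curve $(T,0)\to(\overline B,s^0)$ such that
$T\setminus\{0\}$ maps into $B$. After shrinking $T$, it is given by a tuple of
sections of the pull-back of $L$ to $\Gamma\times T$. The zeros of this tuple
form a finite subset of $\Gamma\times\{0\}$ containing every $(q_j,0)$. As they
are isolated zeros on a smooth surface, the induced rational map
$\Gamma\times T\dashrightarrow X$ is undefined at each of them. Resolve it by
blowing up points, to get a morphism $h:S\to X$.

The preimage $E_j\subset S$ of $(q_j,0)$ is a connected union of rational
curves. Its image $h(E_j)$ is not a point, because the map was undefined at
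$(q_j,0)$. This image contains $x_j$, because $E_j$ meets the strict transform
of $\{q_j\}\times T$. Thus $h(E_j)$ contains a rational curve through $x_j$.
The $E_j$ are disjoint and lie in one fiber of $S\to T$, on which the nef line
bundle $h^*\mO(1)$ has total degree $e$. So the degrees of these $k$ rational
curves add up to at most $e$.
\end{proof}

\subsection{Rational curves of low degree}

\begin{Prop}\label{low}
Let $X$ be a Fano variety, let $\phi:X\to Y$ be a morphism to a projective
variety, and let $F$ be a fiber of $\phi$. If a curve $C\subset F$ misses
$\Xs$, then every point $x\in C$ lies on a rational curve $\ell\subset X$ with
$-K_X\cdot\ell\le\dim F+1$.
\end{Prop}

\begin{proof}
Put $m=\dim F$, and embed $X$ in $\PP^N$ by a very ample multiple $-rK_X$. We
look for a rational curve through $x$ of degree at most $r(m+1)$.

We first solve the same problem over an algebraically closed field of positive
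characteristic. Let $g$ be the geometric genus of $C$. Composing the
normalization of $C$ with Frobenius morphisms gives surjections
$f:\Gamma\to C$, with $\Gamma$ smooth of genus $g$ and with
$d=-K_X\cdot f_*\Gamma$ arbitrarily large. Set
$$k=\Bigl\lfloor\frac{d-(n+1)g}{m+1}\Bigr\rfloor,$$
and take $d$ so large that $k\ge1$ and $rd/k<r(m+1)+1$.

Fix $q\in\Gamma$. By Lemma~\ref{deform}, $[f]$ lies on an irreducible component
$M$ of $\Mor(\Gamma,X;\,q\mapsto f(q))$ with $\dim M\ge d-ng$. The pull-back of
an ample divisor on $Y$ has degree zero for $f$, hence for every member of $M$.
So every member of $M$ maps $\Gamma$ into $F$. Given distinct points
$x_1,\dots,x_k\in C$, choose $q_j\in f^{-1}(x_j)$. Evaluation at the $q_j$ is a
map $M\to F^k$, and its fiber through $[f]$ has dimension at least
$$d-ng-km\ \ge\ k+g.$$
By Lemma~\ref{break}, some $x_j$ lies on a rational curve of degree at most
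$\lfloor rd/k\rfloor\le r(m+1)$. The union of the rational curves of degree at
most $r(m+1)$ therefore omits fewer than $k$ points of $C$. Being closed, it
contains $C$.

We return to $\CC$ in the usual way. Spread out $X\subset\PP^N$, $\phi$, $F$,
$C$ and $x$ over a finitely generated subring $A\subset\CC$. After localizing
$A$, the hypotheses hold on all geometric fibers, with the same $r$ and $m$.
The nonconstant morphisms $\PP^1\to X$ of degree at most $r(m+1)$ sending $0$
to $x$ are parametrized by an $A$-scheme of finite type. Its image in $\Spec A$
is constructible, and it contains all closed points by the case just treated.
Hence it contains the generic point.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{mainproof}

In this section $X$ is an $n$-dimensional Fano variety with isolated log
terminal singularities such that $i_X>2$ and $2i_X>n+1$. We use the projective
family $V$ of short curves from Section~\ref{families}. The next lemma will be
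applied twice.

\begin{Lem}\label{finite}
Let $\phi:X\to Y$ be a morphism to a projective variety, let $Z$ be a closed
subset of a fiber of $\phi$, and let $x\in X\setminus Z$. Among the short
curves not contracted by $\phi$, only finitely many pass through $x$ and meet
$Z$.
\end{Lem}

\begin{proof}
These curves form a closed subset of $V$. If it is infinite, it contains a
projective curve. After normalization and a finite base change, we obtain a
$\PP^1$-bundle $S\to T$ over a smooth projective curve, a generically finite
morphism $u:S\to X$, and sections $\sigma_0,\sigma_1$ with $u(\sigma_0)=\{x\}$
and $u(\sigma_1)\subset Z$. The sections are disjoint since $x\notin Z$.

Numerically, $\sigma_1-\sigma_0$ is a multiple of a fiber of $S\to T$. The
pull-back of an ample divisor on $Y$ has degree zero on both sections and
positive degree on a fiber, so this multiple is zero. Therefore
$\sigma_0^2=\sigma_0\cdot\sigma_1=0$. But the generically finite morphism $u$
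contracts $\sigma_0$, so $\sigma_0^2<0$ by the Hodge index theorem. This is a
contradiction.
\end{proof}

\begin{notation}\label{setup}
Suppose that $\rho_X\ge2$. A general point of $X$ lies on a complete
intersection curve missing $\Xs$. By Proposition~\ref{low}, with $Y$ a point,
it lies on a short curve. Since $V$ is projective, the curves of some
irreducible component of $V$ cover all of $X$. They have a common numerical
class, and as $\rho_X\ge 2$ some extremal ray does not contain this class. Let
$\phi:X\to Y$ be the contraction of such a ray.

Call a short curve \emph{horizontal} if $\phi$ does not contract it. By
construction, every point of $X$ lies on a horizontal short curve. Let $w$ be
the largest dimension of a fiber of $\phi$, and let $W$ be a $w$-dimensional
irreducible component of a fiber.
\end{notation}

We now bound $i_X$ first by the dimension of $W$ and then by its codimension.

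\begin{Prop}\label{first}
In the setting of Notation~\ref{setup}, $W$ contains a curve $C$ which misses
$\Xs$, and $i_X\le w+1$.
\end{Prop}

\begin{proof}
Lemma~\ref{cone}(2) gives $2w\ge i_X>2$, so $w\ge2$. Since $\Xs$ is finite,
cutting $W$ by $w-1$ general hyperplanes produces a curve $C$ missing $\Xs$.
Proposition~\ref{low}, applied to $C$, gives the inequality.
\end{proof}

\begin{Prop}\label{second}
In the setting of Notation~\ref{setup}, $i_X\le n-w+1$.
\end{Prop}

\begin{proof}
Take $C\subset W$ as in Proposition~\ref{first}. Every point of $C$ lies on a
horizontal short curve, and each such curve meets $C$ in a finite set. So
infinitely many horizontal short curves meet $C$. Apply Lemma~\ref{finite} with
$Z=C$ to each of the finitely many singular points of $X$. It shows that only
finitely many of these curves meet $\Xs$. We can therefore choose a horizontal
short curve $\ell$ which meets $W$ and misses $\Xs$.

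Let $f:\PP^1\to\ell$ be the normalization, with coordinates chosen so that
$f(\infty)\in W$ and $x=f(0)\notin W$. Put
$$M=\Mor(\PP^1,X;\,0\mapsto x),\qquad
M_W=\{[f']\in M\mid f'(\infty)\in W\}.$$
Lemma~\ref{deform} gives $\dim_{[f]}M\ge i_X$. We may identify $M_W$ with the
preimage of the diagonal under the map $M\times W\to X\times X$,
$([f'],z)\mapsto(f'(\infty),z)$. As $X$ is smooth at $f(\infty)$, the diagonal
is locally defined there by $n$ equations. Hence
$$\dim_{[f]}M_W\ \ge\ i_X+w-n.$$

On the other hand, a member of $M_W$ near $[f]$ has the same numerical class as
$f$. Its anticanonical degree is less than $2i_X$, so it is birational onto its
image. This image is a horizontal short curve which passes through $x$ and
meets $W$. By Lemma~\ref{finite} with $Z=W$, there are finitely many possible
images. On the normalization of each, the preimages of $x$ and of $W$ are
finite. So only finitely many maps occur, up to the one-dimensional group of
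automorphisms of $\PP^1$ fixing $0$ and $\infty$. Thus $\dim_{[f]}M_W\le1$,
and $i_X+w-n\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\rho_X\ge2$. Then $n\ge2$, so the hypothesis $i_X>\frac n2+1$
implies the standing assumptions of this section. Adding the inequalities of
Propositions~\ref{first} and~\ref{second} gives $2i_X\le n+2$, a contradiction.
\end{proof}

\begin{Rem}
The strict inequality in Theorem~\ref{main} cannot be relaxed: the product
$X=\PP^m\times\PP^m$ has $\rho_X=2$ and $i_X=\frac n2+1$.
\end{Rem}

\end{document}
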